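# Causal evolutions of measures have Markov lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that a causal evolution of probability measures on a globally hyperbolic spacetime is the family of marginals of a random causal curve. We prove that, under the same hypotheses, the curve can be chosen to be a Markov process. It can moreover be chosen with the same current as any given random causal curve with these marginals, and with the same distribution on every acausal Cauchy hypersurface. The main tool is a selection theorem: compact sets of Hilbert space contractions that are closed under composition always contain a solution of the Chapman–Kolmogorov equations. This also yields Markov versions of the Kamae–Krengel theorem and of Ambrosio's superposition principle, and Kellerer's theorem, for the natural filtration, in every dimension.

## 1. Introduction

### 1.1. Setting and known results

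Let $M$ be a globally hyperbolic spacetime with causal relation $\preceq$. Let $\mathcal T$ be a Cauchy temporal function and $I\subseteq\mathbb R$ a nondegenerate interval. Let $\Gamma_I$ be the set of continuous curves $\gamma:I\to M$ with $\mathcal T(\gamma(t))=t$ and $\gamma(s)\preceq\gamma(t)$ for $s\le t$. It is a closed subset of the Polish space $C(I,M)$.

For probability measures on $M$, write $\mu\preceq\nu$ if some coupling of $\mu$ and $\nu$ is concentrated on $\{(p,q):p\preceq q\}$. An *evolution* is a family $(\mu_t)_{t\in I}$ of Borel probability measures with $\mu_t$ concentrated on $\mathcal T^{-1}(t)$. It is *causal* if $\mu_s\preceq\mu_t$ whenever $s\le t$. A *lift* is a measure $\sigma\in\mathcal P(\Gamma_I)$ under which $X_t(\gamma):=\gamma(t)$ has law $\mu_t$ for every $t$.

**Theorem (Miller [M1, Theorem 1], as formulated in [M2]).** *An evolution is causal if and only if it has a lift.*

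Miller later added a third equivalent condition, a continuity equation [M2]. Lifting theorems have since been developed for metric spacetimes [B+] and used in dynamical Lorentzian transport [GRZ]. These results allow the future of the random curve to depend on its whole history.

A process $(X_t)_{t\in I}$, or its law, is *Markov at $t$* if $(X_s)_{s\le t}$ and $(X_u)_{u\ge t}$ are conditionally independent given $X_t$. It is *Markov* if this holds at every $t\in I$. Lifts are constructed as weak limits, and the Markov property does not pass to weak limits. The best results I know on Markov processes with prescribed marginals use extra structure to overcome this.

* **Dimension one.** Kellerer [Ke] constructed Markov martingales on $\mathbb R$ with given marginals, using Lipschitz kernels. Boubel and Juillet [BJ1, BJ2] constructed the Markov-quantile process, using the order of $\mathbb R$. Their construction gives Markov lifts in $1+1$-dimensional Minkowski space. They pose as open problems a Markov Kamae–Krengel theorem on partially ordered Polish spaces, Kellerer's theorem in dimension $d\ge2$, and Markov representations of curves of measures beyond the real line.
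* **Regularized marginals.** Pammer, Robinson and Schachermayer [PRS] proved a Kellerer theorem in $\mathbb R^d$ after Gaussian regularization.
* **Regular dynamics.** Pitcho obtained Markov measures on paths under a compactness hypothesis on continuous disintegrations, which holds under translation invariance [P1]. He also proved existence and uniqueness for divergence-free vector fields that are locally $L^1_tBV_x$ away from a closed countable set of times [P2].

### 1.2. New results

Let $\sigma$ be the law of a process and $R\subset I$ a finite set. Following [BJ1], let $\sigma^R$ be $\sigma$ *made Markov at the points of $R$*. This law agrees with $\sigma$ on each of the relatively closed subintervals into which $R$ cuts $I$, and the pieces are glued conditionally independently at the points of $R$. If $\sigma$ is a lift, then $\sigma^R$ is a lift of the same evolution.

The *current* of $\sigma\in\mathcal P(\Gamma_I)$ is
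$$J_\sigma(\alpha)=\int\Big(\int_\gamma\alpha\Big)\,d\sigma(\gamma),$$
where $\alpha$ is a smooth one-form with compact support in $\mathcal T^{-1}(\operatorname{int}I)$.

A *slice* is an acausal Cauchy hypersurface, that is, a set met exactly once by every inextendible causal curve. The elements of $\Gamma_{\mathbb R}$ are exactly the inextendible causal curves, parametrized by $\mathcal T$ [M1]. Let $h_S(\gamma)$ be the point where $\gamma\in\Gamma_{\mathbb R}$ meets the slice $S$.

**Theorem 1.** *Let $M$, $\mathcal T$ and $I$ be as above.*

1. *An evolution is causal if and only if it has a Markov lift.*
2. *For every lift $\sigma$ there are finite sets $R_1\subseteq R_2\subseteq\dots\subset I$ such that $\sigma^{R_n}$ converges narrowly to a Markov lift $\hat\sigma$.*
3. *This lift satisfies $J_{\hat\sigma}=J_\sigma$. If $I=\mathbb R$, then also $(h_S)_\#\hat\sigma=(h_S)_\#\sigma$ for every slice $S$.*

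Marginals can also be prescribed on slices that cross each other. Use the splitting $M\cong\mathbb R\times\Sigma$ of [BS], in which $\mathcal T$ is the first coordinate and the lines $\mathbb R\times\{x\}$ are timelike. Each slice $S$ is the graph of a continuous function $u_S:\Sigma\to\mathbb R$. Write $S\le S'$ if $u_S\le u_{S'}$. The graphs $S\wedge S'$ and $S\vee S'$ of the minimum and maximum are again slices (Lemma 11).

**Theorem 2.** *Let $\mathcal S$ be a nonempty family of slices closed under $\wedge$ and $\vee$, for example the family of all slices. Let $\mu_S\in\mathcal P(S)$ for $S\in\mathcal S$. The following are equivalent.*

1. *$\mu_S\preceq\mu_{S'}$ whenever $S\le S'$ in $\mathcal S$.*
2. *There is a Markov $\sigma\in\mathcal P(\Gamma_{\mathbb R})$ with $(h_S)_\#\sigma=\mu_S$ for all $S\in\mathcal S$.*

Miller's theorem is the case $\mathcal S=\{\mathcal T^{-1}(t):t\in I\}$ with the word "Markov" removed.

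The Markov property in both theorems comes from the following result. It assumes no convexity and no regularity in time.

**Theorem 3 (selection).** *Let $(H_t)_{t\in I}$ be real Hilbert spaces. For $s<t$ in $I$, let $\mathcal N_{s,t}$ be a nonempty set of linear operators $H_s\to H_t$ of norm at most one, compact in the weak operator topology. Suppose that*
$$\mathcal N_{t,u}\,\mathcal N_{s,t}\subseteq\mathcal N_{s,u}\qquad(s<t<u).$$
*Then there are $P_{s,t}\in\mathcal N_{s,t}$ such that $P_{t,u}P_{s,t}=P_{s,u}$ for all $s<t<u$.*

It also gives the following existence results for the problems of Boubel and Juillet.

**Corollary 4.**

1. *Let $(\mu_t)_{t\in I}$ be stochastically increasing probability measures on a Polish space with a closed partial order. There is a Markov process with these marginals such that $X_s\le X_t$ almost surely for each $s<t$.*
2. *Let $(\mu_t)_{t\in I}$ be probability measures on $\mathbb R^d$ with finite first moments, increasing in convex order. There is a Markov martingale with these marginals.*
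3. *Let $(\mu_t)_{t\in[0,1]}$ be a narrowly continuous family of probability measures on $\mathbb R^d$ solving $\partial_t\mu_t+\operatorname{div}(b\mu_t)=0$, where $b$ is Borel and $\int_0^1\!\int|b|\,d\mu_t\,dt<\infty$. There is a Markov probability measure on the integral curves of $b$ with these marginals.*

### 1.3. Which Markov property

All statements concern the natural filtration $\mathcal F_t$ generated by $(X_s)_{s\le t}$, at all deterministic times. In Theorems 1 and 2, time means the chosen function $\mathcal T$. No uniqueness is claimed.

One cannot replace $\mathcal F_t$ by $\mathcal F_{t+}$. In two-dimensional Minkowski space, let $\sigma$ give mass $1/2$ to each of the lines $t\mapsto(t,\pm t)$. Under any lift of its marginals, $X_0$ is deterministic, while the side taken after time $0$ is a fair coin measurable with respect to $\mathcal F_{0+}$. So no lift is Markov for $(\mathcal F_{t+})$. Similarly, the counterexample to Kellerer's theorem in [PRS] uses filtrations satisfying the usual conditions, and does not conflict with Corollary 4(2).

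The same $\sigma$ is Markov at every $t\neq0$ but not at $0$. So it would not suffice to obtain the Markov property at a dense set of times.

## 2. Proof of the selection theorem

Sets of operators carry the weak operator topology, and "open" means relatively open. Composition is continuous in each factor separately. The difficulty is that it is not jointly continuous.

We borrow two classical ideas. One is to pass to a minimal object, as in the Ellis–Numakura lemma [E]. The other is to use weakly open sets of small norm diameter, as in the Namioka–Asplund proof of the Ryll-Nardzewski theorem [NA].

Call a family satisfying the hypotheses of Theorem 3 a *system*, and order systems by termwise inclusion. By compactness, the intersection of a totally ordered family of systems is a system. By Zorn's lemma we may therefore assume:

> Throughout this section, $\mathcal N$ is a minimal system.

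We will show that each $\mathcal N_{s,t}$ is a singleton, which proves the theorem.

Put $\mathcal N_{t,t}=\{\mathrm{id}\}$. For $v\in H_s$, the set $\mathcal N_{s,t}v$ is weakly compact. The function $\operatorname{dist}(w,\mathcal N_{s,t}v)$ is $1$-Lipschitz in each of $v$ and $w$. Define
$$\operatorname{osc}(s,t,v)=\sup_{A,B\in\mathcal N_{s,t}}\big(\|Av\|-\|Bv\|\big).$$

**Lemma 5.**

(a) *For $s<t<u$, the set $\mathcal N_{t,u}\mathcal N_{s,t}$ is dense in $\mathcal N_{s,u}$.*

(b) *For $s<\sup I$ and $v\in H_s$, we have $\operatorname{osc}(s,t,v)\to0$ as $t\downarrow s$.*

(c) *For $s<t$, a finite set $F\subset H_s$ and $\eta>0$, there is a nonempty open $U\subseteq\mathcal N_{s,t}$ with $\operatorname{diam}(Uv)\le\eta$ for all $v\in F$.*

*Proof.* (a) Fix $t$. Put $\mathcal N'_{s,u}=\overline{\mathcal N_{t,u}\mathcal N_{s,t}}$ whenever $s<t<u$, and leave all other sets unchanged. We must check that $\mathcal N'_{r,u}\mathcal N'_{s,r}\subseteq\mathcal N'_{s,u}$ when $r,t\in(s,u)$. For $r=t$ this is immediate. For $r<t$, separate continuity gives
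$$\overline{\mathcal N_{t,u}\mathcal N_{r,t}}\;\mathcal N_{s,r}\subseteq\overline{\mathcal N_{t,u}\mathcal N_{r,t}\mathcal N_{s,r}}\subseteq\mathcal N'_{s,u}.$$
The case $r>t$ is symmetric. So $\mathcal N'$ is a system, and $\mathcal N'=\mathcal N$ by minimality.

(b) For $t>s$, let $m(t)=\min_{A\in\mathcal N_{s,t}}\|Av\|$. The minimum exists because the norm is weakly lower semicontinuous. Since all operators are contractions, $m$ is nonincreasing. Let $L=\sup_{t>s}m(t)=\lim_{t\downarrow s}m(t)$.

For this fixed $s$ and every $t>s$, replace $\mathcal N_{s,t}$ by the nonempty compact set $\{A\in\mathcal N_{s,t}:\|Av\|\le L\}$. The constraint survives composition on the left with a contraction, so we obtain a system. By minimality nothing has changed. Hence $\operatorname{osc}(s,t,v)\le L-m(t)\to0$.

(c) Let $V\subseteq\mathcal N_{s,t}$ be nonempty and open, and let $v\in F$ and $\delta>0$. Put $\rho=\sup_{A\in V}\|Av\|$, and choose $A_0\in V$ with $\|A_0v\|^2>\rho^2-\delta$. The open set
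$$\{A\in V:\langle Av,A_0v\rangle>\rho^2-\delta\}$$
contains $A_0$, and its elements satisfy $\|Av-A_0v\|^2\le2\delta$. Apply this successively to the elements of $F$, with $\delta=\eta^2/8$. ∎

### 2.1. Chains

Our aim is to construct vectors $w_t$ with $w_t\in\mathcal N_{s,t}w_s$ for all $s<t$ in a compact interval. We approximate them on well-ordered sets of times.

**Definition.** Let $s<t$ and $\varepsilon>0$. An *$\varepsilon$-chain on $[s,t]$* consists of a closed set $D\subseteq[s,t]$ that contains $s$ and $t$ and is well ordered by $<$, together with vectors $v_r\in H_r$ for $r\in D$. Write $r^+$ for the successor in $D$ of $r\in D\setminus\{t\}$. We require:

* **(C1)** $v_q\in\mathcal N_{r,q}v_r$ for all $r<q$ in $D$.
* **(C2)** For each $r\in D\setminus\{t\}$, we have $r^+-r\le\varepsilon$, and $\operatorname{osc}(r,q,v_r)\le\varepsilon$ for all $q\in(r,r^+]$.
* **(C3)** For each $r\in D\setminus\{t\}$, there is a nonempty open $U_r\subseteq\mathcal N_{r,r^+}$ such that $\|Av_r-v_{r^+}\|\le\varepsilon(r^+-r)$ for all $A\in U_r$.

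We say that the chain goes *from $v_s$ to $v_t$*. Two $\varepsilon$-chains on adjacent intervals that agree at the common endpoint concatenate to an $\varepsilon$-chain.

**Lemma 6.** *Let $s<t$, $v\in H_s$ and $\varepsilon>0$. The operators $A\in\mathcal N_{s,t}$ for which there is an $\varepsilon$-chain on $[s,t]$ from $v$ to $Av$ are dense in $\mathcal N_{s,t}$.*

*Proof.* For finite $F\subset H_s$, let $\mathcal G_{s,t}(F,\varepsilon)$ be the set of $A\in\mathcal N_{s,t}$ such that, for each $v\in F$, there is an $\varepsilon$-chain on $[s,t]$ from $v$ to $Av$.

*Step 1: $\mathcal G_{s,t}(F,\varepsilon)$ is nonempty.* By transfinite recursion we construct strictly increasing times $r_\alpha\le t$ and operators $B_\alpha:H_s\to H_{r_\alpha}$ such that
$$B_\beta\in\mathcal N_{r_\alpha,r_\beta}B_\alpha\qquad(\alpha<\beta).\tag{1}$$
Start with $r_0=s$ and $B_0=\mathrm{id}$.

Suppose $r_\alpha<t$. By Lemma 5(b), choose $r_{\alpha+1}\in(r_\alpha,t]$ so close to $r_\alpha$ that (C2) holds on this step for all the vectors $B_\alpha v$, $v\in F$. By Lemma 5(c), choose a nonempty open $U\subseteq\mathcal N_{r_\alpha,r_{\alpha+1}}$ with
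$$\operatorname{diam}(UB_\alpha v)\le\varepsilon(r_{\alpha+1}-r_\alpha)\qquad(v\in F).$$
Take any $B_{\alpha+1}\in UB_\alpha$.

At a limit ordinal $\lambda$, put $r_\lambda=\sup_{\alpha<\lambda}r_\alpha$. The nonempty compact sets $\mathcal N_{r_\alpha,r_\lambda}B_\alpha$, $\alpha<\lambda$, decrease by (1). Take $B_\lambda$ in their intersection.

There is no strictly increasing $\omega_1$-sequence of reals, so $r_\theta=t$ for some countable ordinal $\theta$. The set $\{r_\alpha:\alpha\le\theta\}$ is closed and well ordered. For each $v\in F$, the vectors $B_\alpha v$ form an $\varepsilon$-chain on it. Thus $B_\theta\in\mathcal G_{s,t}(F,\varepsilon)$.

*Step 2: minimality.* For all $s<t$, put
$$\mathcal N'_{s,t}=\bigcap_{F,\varepsilon}\overline{\mathcal G_{s,t}(F,\varepsilon)}.$$
The sets on the right decrease as $F$ grows and $\varepsilon$ decreases. So $\mathcal N'_{s,t}$ is nonempty and compact.

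Let $s<t<u$ and $B\in\mathcal N'_{t,u}$, and fix $F$ and $\varepsilon$. For $A\in\mathcal G_{s,t}(F,\varepsilon)$, concatenation gives
$$\mathcal G_{t,u}(AF,\varepsilon)\,A\subseteq\mathcal G_{s,u}(F,\varepsilon).$$
Since $B$ lies in the closure of $\mathcal G_{t,u}(AF,\varepsilon)$, we get $BA\in\overline{\mathcal G_{s,u}(F,\varepsilon)}$. By continuity of $A\mapsto BA$, the same holds for all $A\in\overline{\mathcal G_{s,t}(F,\varepsilon)}$.

Hence $\mathcal N'_{t,u}\mathcal N'_{s,t}\subseteq\mathcal N'_{s,u}$. By minimality $\mathcal N'=\mathcal N$, so $\mathcal G_{s,t}(\{v\},\varepsilon)$ is dense. ∎

Density, together with the open sets in (C3), lets us refine a chain while moving it only slightly in norm.

**Lemma 7.** *Let $(D,(v_r))$ be an $\varepsilon$-chain on $[a,b]$, and let $\varepsilon'>0$. There is an $\varepsilon'$-chain $(D',(v'_r))$ on $[a,b]$ with $D\subseteq D'$ and*
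$$\|v'_r-v_r\|\le\varepsilon(r-a)\qquad(r\in D).\tag{2}$$

*Proof.* By recursion on $r\in D$, we construct $\varepsilon'$-chains on $[a,r]$ that extend one another and satisfy (2). Start with $v'_a=v_a$.

Suppose the construction has reached $r<b$. By Lemma 6, there is $A\in U_r$ and an $\varepsilon'$-chain on $[r,r^+]$ from $v'_r$ to $Av'_r$. Append this chain. Then
$$\|v'_{r^+}-v_{r^+}\|\le\|A(v'_r-v_r)\|+\|Av_r-v_{r^+}\|\le\varepsilon(r-a)+\varepsilon(r^+-r),$$
which is (2) at $r^+$.

Now let $q\in D\setminus\{a\}$ have no immediate predecessor. Since $D$ is closed, $q=\sup(D\cap[a,q))$. For $r\in D\cap[a,q)$, consider the weakly compact set
$$K_r=\{w\in\mathcal N_{r,q}v'_r:\|w-v_q\|\le\varepsilon(q-a)\}.$$
It is nonempty: by (C1) we have $v_q=Av_r$ for some $A\in\mathcal N_{r,q}$, and then $Av'_r\in K_r$. These sets decrease in $r$, by (C1) for the new chains. Choose $v'_q$ in their intersection.

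The times constructed so far, together with $q$, form a closed well-ordered set. Each earlier time precedes some $r\in D\cap[a,q)$, so (C1) holds for pairs ending at $q$. There is no new instance of (C2) or (C3) to check. ∎

### 2.2. Exact trajectories

**Lemma 8.** *Let $a<b$ in $I$ and $v\in H_a$. There are vectors $w_t\in H_t$, $t\in[a,b]$, with $w_a=v$ and $w_t\in\mathcal N_{s,t}w_s$ whenever $a\le s<t\le b$.*

*Proof.* Put $\varepsilon_n=2^{-n}$ and $\ell=b-a$. Lemmas 6 and 7 give $\varepsilon_n$-chains $(D_n,(v^n_r))$ on $[a,b]$ with $v^n_a=v$, $D_n\subseteq D_{n+1}$ and
$$\|v^m_r-v^n_r\|\le2\ell\varepsilon_n\qquad(r\in D_n,\ m\ge n).\tag{3}$$

*Step 1: extension to all times.* Let $t\in[a,b]\setminus D_n$. Since $D_n$ is closed, $r<t<r^+$ for some $r\in D_n$. By Lemma 5(a), the open set $U_r$ of this chain contains a product $BA$ with $A\in\mathcal N_{r,t}$ and $B\in\mathcal N_{t,r^+}$. Put $v^n_t=Av^n_r$. Then
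$$v^n_t\in\mathcal N_{r,t}v^n_r,\qquad\|Bv^n_t-v^n_{r^+}\|\le\varepsilon_n.\tag{4}$$

Suppose $t-s>\varepsilon_n$, and let $p=\min(D_n\cap[s,b])$. Then $p<t$ by (C2). There is $B\in\mathcal N_{s,p}$ with $\|Bv^n_s-v^n_p\|\le\varepsilon_n$: use (4), or the identity if $p=s$. By (C1) and (4), we also have $v^n_t\in\mathcal N_{p,t}v^n_p$. Therefore
$$\operatorname{dist}(v^n_t,\mathcal N_{s,t}v^n_s)\le\varepsilon_n\qquad(s,t\in[a,b],\ t-s>\varepsilon_n).\tag{5}$$

*Step 2: for each $t$, the sequence $(v^m_t)_m$ is relatively compact in norm.* If $t\in\bigcup_nD_n$, it is Cauchy by (3).

Otherwise fix $n$, and let $r$ be the last point of $D_n$ before $t$. For $m\ge n$ we have $r\in D_m$, so $v^m_t\in\mathcal N_{r,t}v^m_r$ by (C1) and (4). By (3), $v^m_t$ therefore belongs to
$$C_n=\mathcal N_{r,t}v^n_r+\{z\in H_t:\|z\|\le2\ell\varepsilon_n\}.$$
This set is weakly compact. By (C2), the norm varies on it by at most $(1+4\ell)\varepsilon_n$.

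Every subsequence of the bounded sequence $(v^m_t)$ has a further subsequence converging weakly to some $w$. This $w$ belongs to every $C_n$, so $\|v^m_t\|\to\|w\|$. In a Hilbert space, weak convergence and convergence of norms imply norm convergence. This proves Step 2.

*Step 3: the limit.* By Tychonoff's theorem, $(v^n)_n$ has a cluster point $(w_t)$ in the product of the norm topologies on $\prod_{t\in[a,b]}H_t$. Clearly $w_a=v$. For $s<t$, (5) gives $\operatorname{dist}(w_t,\mathcal N_{s,t}w_s)=0$. The set $\mathcal N_{s,t}w_s$ is closed, so it contains $w_t$. ∎

**Proof of Theorem 3.** Fix $a<b$ and $v\in H_a$, and take $(w_t)$ from Lemma 8. For $a\le s<t\le b$, replace $\mathcal N_{s,t}$ by
$$\{A\in\mathcal N_{s,t}:Aw_s=w_t\},$$
and leave the other sets unchanged. The result is a system, so it equals $\mathcal N$. In particular $Av=w_b$ for every $A\in\mathcal N_{a,b}$. Since $v$ was arbitrary, $\mathcal N_{a,b}$ is a singleton. ∎

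## 3. From operators to Markov processes

Let $E$ be a Polish space, $\mu_t\in\mathcal P(E)$ for $t\in I$, and $H_t=L^2(\mu_t)$. A coupling $\omega$ of $\mu_s$ and $\mu_t$ defines a contraction $A_\omega:H_s\to H_t$ by
$$\langle A_\omega f,g\rangle=\int f(x)g(y)\,d\omega(x,y).$$
Equivalently, $A_\omega f(Y)=\mathbb E[f(X)\mid Y]$ when $(X,Y)$ has law $\omega$.

The set $\Pi(\mu_s,\mu_t)$ of couplings is narrowly compact. The map $\omega\mapsto A_\omega$ is injective. It is continuous because $C_b(E)$ is dense in both $L^2$ spaces. It is therefore a homeomorphism onto its image, and we identify couplings with their operators.

Couplings $A_i\in\Pi(\mu_{t_{i-1}},\mu_{t_i})$, $1\le i\le k$, determine the law of a Markov chain $(Y_0,\dots,Y_k)$. Successive conditioning gives, for bounded Borel functions $f_i$,
$$\mathbb E\prod_{i=0}^kf_i(Y_i)=\int f_k\,A_k\big(f_{k-1}\,A_{k-1}(\cdots f_1\,A_1f_0)\big)\,d\mu_{t_k}.\tag{6}$$
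In particular, $A_2A_1$ is the coupling of $Y_0$ and $Y_2$. The right side of (6) is continuous in each $A_i$ separately.

**Proposition 9.** *For $s<t$, let $\mathcal N_{s,t}\subseteq\Pi(\mu_s,\mu_t)$ be nonempty closed sets with $\mathcal N_{t,u}\mathcal N_{s,t}\subseteq\mathcal N_{s,u}$. There is a Markov process $(X_t)_{t\in I}$ such that the law of $(X_s,X_t)$ lies in $\mathcal N_{s,t}$ for all $s<t$.*

*Proof.* Take $(P_{s,t})$ from Theorem 3. To times $t_0<\dots<t_k$, assign the Markov chain with couplings $P_{t_{i-1},t_i}$. These laws are consistent, by (6) and the identity $P_{t,u}P_{s,t}=P_{s,u}$. Kolmogorov's extension theorem gives a process with these finite-dimensional laws. Given $X_t$, finitely many earlier coordinates are independent of finitely many later ones. The monotone class theorem gives the Markov property at $t$. ∎

Give the set of laws on $E^I$ the *finite-dimensional topology*. This is the Hausdorff topology generated by the expectations of products $\prod_if_i(X_{t_i})$ with $f_i\in C_b(E)$. Direct the finite subsets $R\subset I$ by inclusion.

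**Proposition 10.** *Let $\sigma$ be the law of any $E$-valued process indexed by $I$.*

(a) *The net $(\sigma^R)_R$ has a Markov cluster point in the finite-dimensional topology.*

(b) *Suppose all the $\sigma^R$ belong to a narrowly compact set $\mathcal L\subseteq\mathcal P(C(I,E))$. Then there are finite sets $R_1\subseteq R_2\subseteq\cdots$ such that $\sigma^{R_n}$ converges narrowly to a Markov element of $\mathcal L$.*

*Proof.* (a) Let $Q_{s,t}$ be the coupling of $X_s$ and $X_t$ under $\sigma$. If $R\cap(s,t)=\{r_1<\dots<r_m\}$, put
$$Q^R_{s,t}=Q_{r_m,t}\cdots Q_{r_1,r_2}Q_{s,r_1},$$
with $Q^R_{s,t}=Q_{s,t}$ if $m=0$. Define
$$\mathcal N_{s,t}=\bigcap_{F\subset I\text{ finite}}\overline{\{Q^R_{s,t}:R\supseteq F\}}.$$
These sets are nonempty and compact.

If $R,R'\supseteq F$, then $Q^{R'}_{t,u}Q^R_{s,t}=Q^{R''}_{s,u}$, where
$$R''=F\cup(R\cap(s,t))\cup\{t\}\cup(R'\cap(t,u)).$$
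Taking closures in one factor at a time gives $\mathcal N_{t,u}\mathcal N_{s,t}\subseteq\mathcal N_{s,u}$. Let $\hat\sigma$ be the Markov law from Proposition 9, with couplings $P_{s,t}$.

Fix a finite set $F$ and a basic open neighbourhood of $\hat\sigma$. By inserting factors equal to $1$, we may assume that the neighbourhood is defined by finitely many expressions (6) with common times $t_0<\dots<t_k$, and that these times include $F$.

Replace the operators $P_{t_{i-1},t_i}$, one at a time, by operators $Q^{R_i}_{t_{i-1},t_i}$ with $R_i\subset(t_{i-1},t_i)$. By separate continuity, each replacement can be chosen so that all the expressions remain in their prescribed open sets. The final values are the corresponding expectations under $\sigma^R$, where
$$R=\{t_0,\dots,t_k\}\cup R_1\cup\dots\cup R_k\supseteq F.$$
So $\hat\sigma$ is a cluster point.

(b) A measure on $C(I,E)$ is determined by its finite-dimensional laws. Hence the natural map from the compact set $\mathcal L$ to the laws on $E^I$ is a homeomorphism onto a closed set. Thus $\hat\sigma$ comes from an element of $\mathcal L$, which is a narrow cluster point of the net. Choose a metric on $\mathcal L$, and choose recursively $R_n\supseteq R_{n-1}$ with $\sigma^{R_n}$ within $1/n$ of that element. ∎

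## 4. Proofs of the spacetime theorems

We use the following standard facts about globally hyperbolic spacetimes; see [M1, Appendix] and [M2, Section 2].

* The relation $\preceq$ is closed.
* The sets $J^\pm(K)\cap J^\mp(S)$ are compact when $K$ is compact and $S$ is a Cauchy hypersurface.
* Curves in $\Gamma_I$ are locally Lipschitz for an auxiliary Riemannian metric, with causal derivative almost everywhere.

Over a compact subset of $M$, the causal vectors $\xi$ with $d\mathcal T(\xi)=1$ form a compact set. So segments of curves of $\Gamma_I$ lying in a fixed compact set have a common Lipschitz constant.

**Lemma 11.**

(a) *For compact $K\subset\mathcal T^{-1}(I)$, the set $\Gamma_I(K)$ of curves meeting $K$ is compact.*

(b) *For $\alpha$ as in the definition of the current, $\gamma\mapsto\int_\gamma\alpha$ is bounded and continuous on $\Gamma_I$.*

(c) *For each slice $S$, the map $h_S$ is continuous on $\Gamma_{\mathbb R}$. If $S$ and $S'$ are slices, so are $S\wedge S'$ and $S\vee S'$.*

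*Proof.* (a) The set is closed. On $[a,b]\subseteq I$, its curves remain in the compact set
$$\big(J^+(K)\cap J^-(\mathcal T^{-1}(b))\big)\cup\big(J^-(K)\cap J^+(\mathcal T^{-1}(a))\big).$$
They are uniformly Lipschitz there, so the Arzelà–Ascoli theorem applies.

(b) By a partition of unity, it suffices to treat $\alpha=f\,dg$ with $f,g$ smooth and $f$ compactly supported in $\mathcal T^{-1}(\operatorname{int}I)$. Let $\gamma_n\to\gamma$. On compact intervals, $f\circ\gamma_n\to f\circ\gamma$ uniformly, and the uniform Lipschitz bound gives $(g\circ\gamma_n)'\to(g\circ\gamma)'$ weakly-$*$ in $L^\infty$. This proves continuity. The functional is bounded because it vanishes outside the compact set $\Gamma_I(\operatorname{supp}\alpha)$.

(c) Write $\gamma(t)=(t,c(t))$, and let $\tau_S(\gamma)$ be the time at which $\gamma$ meets $S$. Then $t-u_S(c(t))$ has the sign of $t-\tau_S(\gamma)$. Indeed, suppose a point of $\gamma$ after time $\tau_S(\gamma)$ lay below $S$. Continuing vertically from that point would give a causal curve meeting $S$ twice. The argument for earlier points is symmetric.

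The strict signs at the times $\tau_S(\gamma)\pm\delta$ persist for nearby curves. So $\tau_S$ is continuous, and hence so is $h_S$. The sign rule also shows that $\gamma$ meets $S\wedge S'$ exactly at time $\min(\tau_S,\tau_{S'})$, and $S\vee S'$ exactly at time $\max(\tau_S,\tau_{S'})$. ∎

**Proof of Theorem 1.** The set $\mathcal L$ of lifts of a given evolution is narrowly closed. Fix $t_0\in I$. For compact $K\subset\mathcal T^{-1}(t_0)$, every lift gives mass $\mu_{t_0}(K)$ to the compact set $\Gamma_I(K)$. Thus $\mathcal L$ is tight, and hence compact.

If $\sigma\in\mathcal L$, then every $\sigma^R$ lies in $\mathcal L$, because a concatenation of causal curves is causal. Proposition 10(b) now gives (2). Statement (1) follows from (2) and Miller's theorem.

For (3), cut $I$ at the points of $R$. The integral $\int_\gamma\alpha$ is a sum of terms, each depending on one piece of $\gamma$ only. Each piece has the same law under $\sigma$ and $\sigma^R$. So $J_{\sigma^R}=J_\sigma$.

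For $I=\mathbb R$ and $f\in C_b(S)$, we likewise have
$$f(h_S(\gamma))=\sum_{\Delta} f(h_S(\gamma))\,\mathbf 1_{\{\tau_S(\gamma)\in\Delta\}},$$
where $\Delta$ runs over the partition of $\mathbb R$ into half-open intervals determined by $R$. Since $\gamma$ meets $S$ exactly once, each term depends only on $\gamma|_\Delta$. So $(h_S)_\#\sigma^R=(h_S)_\#\sigma$.

Both identities pass to the narrow limit $\hat\sigma$, by Lemma 11(b) and (c). ∎

**Proof of Theorem 2.** If (2) holds and $S\le S'$, then $(h_S,h_{S'})_\#\sigma$ is a causal coupling of $\mu_S$ and $\mu_{S'}$. This gives (1).

Assume (1). We first show that
$$\mu_S(B)=\mu_{S'}(B)\qquad\text{for }S,S'\in\mathcal S\text{ and Borel }B\subseteq S\cap S'.\tag{7}$$
Suppose $S\le S'$, and let $(p,q)$ be distributed according to a causal coupling. If $p$ or $q$ lies in $S\cap S'$, then both lie in one slice, so $p=q$ by acausality. This gives (7) for comparable slices. In general, compare both slices with $S\wedge S'$, which contains $S\cap S'$.

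Let
$$\mathcal K_S=\{\sigma\in\mathcal P(\Gamma_{\mathbb R}):(h_S)_\#\sigma=\mu_S\}.$$
By Lemma 11(a) and (c), this set is tight and closed, hence compact. We show that these sets have the finite intersection property.

Given $S_1,\dots,S_n\in\mathcal S$, let $Z_k$ be the graph of the pointwise $k$-th smallest of $u_{S_1},\dots,u_{S_n}$. Order statistics are obtained by finitely many minima and maxima. So $Z_1\le\dots\le Z_n$ belong to $\mathcal S$, and $\bigcup_kZ_k=\bigcup_iS_i$.

Gluing causal couplings gives a random tuple $p_1\preceq\dots\preceq p_n$ in which $p_k\in Z_k$ has law $\mu_{Z_k}$. The continuous map $(h_{Z_1},\dots,h_{Z_n})$ sends $\Gamma_{\mathbb R}$ onto the set of causally ordered tuples in $\prod_kZ_k$. The space $\Gamma_{\mathbb R}$ is $\sigma$-compact by Lemma 11(a). A continuous surjection from a $\sigma$-compact metrizable space onto a metrizable space has a Borel right inverse [F, Corollary I.8]. Applying this inverse to the random tuple gives a law $\sigma\in\bigcap_k\mathcal K_{Z_k}$.

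For Borel $B\subseteq S_i\cap Z_k$, we have $h_{S_i}^{-1}(B)=h_{Z_k}^{-1}(B)$. By (7),
$$(h_{S_i})_\#\sigma(B)=\mu_{Z_k}(B)=\mu_{S_i}(B).$$
The sets $S_i\cap Z_k$ cover $S_i$, so $\sigma\in\mathcal K_{S_i}$ for each $i$.

By compactness, some $\sigma$ lies in every $\mathcal K_S$. By Theorem 1(2) and (3), there is a Markov measure with the same distribution on every slice. ∎

## 5. Proof of Corollary 4

We use two theorems of Strassen [St]. Stochastically ordered probability measures on a Polish space with a closed partial order have a coupling concentrated on $\{x\le y\}$. Probability measures on $\mathbb R^d$ with finite first moments that are in convex order have a martingale coupling.

(1) Let $\mathcal N_{s,t}$ be the set of couplings concentrated on $\{x\le y\}$. These sets are nonempty by Strassen's theorem, closed because the order is closed, and stable under composition by transitivity. Apply Proposition 9.

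(2) Let $\mathcal N_{s,t}$ be the nonempty set of martingale couplings. It is defined by the conditions
$$\int f(x)(y-x)\,d\omega(x,y)=0\qquad(f\in C_b(\mathbb R^d)).$$
These conditions are closed, since the fixed marginals make the integrands uniformly integrable. If $(X,Y,Z)$ is a Markov chain whose two steps are martingale couplings, then $\mathbb E[Z\mid X]=\mathbb E[Y\mid X]=X$. So Proposition 9 applies. The resulting Markov process satisfies $\mathbb E[X_t\mid\mathcal F_s]=\mathbb E[X_t\mid X_s]=X_s$.

(3) Let $\mathcal L$ be the set of probability measures on $C([0,1],\mathbb R^d)$ that have marginals $\mu_t$ and are concentrated on absolutely continuous solutions of $\dot\gamma=b(t,\gamma)$. Ambrosio's superposition principle [AC, Theorem 3.4] says that $\mathcal L$ is nonempty. It is stable under $\sigma\mapsto\sigma^R$. By Proposition 10(b), it remains to show that $\mathcal L$ is compact, for which we recall the standard argument.

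By the de la Vallée Poussin criterion, there is a nonnegative, increasing, convex, superlinear function $\Psi$ with $C:=\int_0^1\!\int\Psi(|b|)\,d\mu_t\,dt<\infty$. Under each element of $\mathcal L$, the functional $\int_0^1\Psi(|\dot\gamma|)\,dt$ has expectation $C$. Its sublevel sets are equicontinuous, and the initial law is fixed. So $\mathcal L$ is tight.

For a continuous compactly supported vector field $c$ and $t\in[0,1]$, every $\eta\in\mathcal L$ satisfies
$$\int 1\wedge\Big|\gamma(t)-\gamma(0)-\int_0^tc(r,\gamma(r))\,dr\Big|\,d\eta(\gamma)\le\|b-c\|_{L^1(\mu_r\,dr)}.$$
This inequality passes to narrow limits, and so do the marginals. For a limit $\eta$, the left side with $b$ in place of $c$ is therefore at most $2\|b-c\|_{L^1(\mu_r\,dr)}$. This can be made arbitrarily small. So $\eta$-almost every curve satisfies the integral equation for $b$ at all rational times, and hence at all times. Thus $\mathcal L$ is closed. ∎
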